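\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\pg}{\mathfrak p}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The prescribed Ricci curvature problem on large domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

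\begin{abstract}
We prove that a nondegenerate symmetric tensor field $T$ in dimension at least three is a Ricci tensor on every bounded part of a region swept out by geodesics of~$T$. No symmetry, smallness or curvature condition is needed. The result applies to all simple metrics, to all Cartan--Hadamard metrics and to all definite left-invariant tensor fields on non-compact simple Lie groups. An example shows that nondegeneracy alone is not enough.
\end{abstract}

\section{Introduction}

Let $M$ be a manifold of dimension $n\ge3$, and let $T$ be a symmetric (0,2)-tensor field on~$M$. The prescribed Ricci curvature problem asks for a Riemannian metric $g$ such that
\begin{align}\label{PRC}
\Ric(g)=T.
\end{align}
Its history is surveyed in~\cite[Chapter~5]{Bes} and~\cite{BP}. The basic existence theorem is due to DeTurck~\cite{DT81}: if $T$ is nondegenerate at a point, then~\eqref{PRC} is solvable in a sufficiently small neighbourhood of that point. On a closed manifold, size matters. DeTurck and Koiso~\cite{DKo} showed that large multiples of a positive-definite tensor field are never Ricci tensors there. Following~\cite{Ham,DT85}, one therefore usually replaces~\eqref{PRC} with
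\begin{align}\label{PRCc}
\Ric(g)=cT
\end{align}
and counts the constant $c$ among the unknowns.

On open manifolds and on manifolds with boundary, there is reason to hope that $c$ is unnecessary; see~\cite[Section~2]{BP} and the introduction to~\cite{AGP}. However, the existence results known to us that reach beyond small neighbourhoods need special data. Some are perturbative, like the theorems of Delay~\cite{Dl02,Dl25} near Einstein metrics. Others rely on extra structure, like the work of Cao and DeTurck~\cite{CD} and of Pulemotov~\cite{Pul13,Pul16}, where symmetry leads to ordinary differential equations. In the homogeneous setting, Lauret and Will~\cite{LW} studied the local invertibility of the Ricci map. Arroyo, Gould and Pulemotov~\cite{AGP} settled~\eqref{PRC} for naturally reductive metrics on non-compact simple Lie groups. They found that the attainable tensors form a hypersurface, and that even~\eqref{PRCc} may have no solution in this class.

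The present paper extends DeTurck's theorem to domains of arbitrary size. Regard a nondegenerate $T$ as a pseudo-Riemannian metric. Suppose an open subset of $M$ has the form $\Sigma\times\RR$, where $\Sigma$ is connected and non-compact and the lines $\{y\}\times\RR$ are geodesics of~$T$. We prove that~\eqref{PRC} is solvable near every compact subset of $\Sigma\times\RR$. The signature and the curvature of $T$ are unrestricted. The hypothesis is insensitive to scaling, so~\eqref{PRCc} is solvable for \emph{every} $c\ne0$. In particular, every nonzero multiple of a complete simply connected metric without conjugate points is a Ricci tensor on all bounded domains. So is every definite left-invariant tensor field on a non-compact simple Lie group, and so is every tensor field of the form considered in~\cite[Section~4]{AGP}. The metrics we construct need not be left-invariant.

The result is semi-global: the metric depends on the compact set, and we do not obtain a solution on all of $\Sigma\times\RR$. Complete solutions cannot exist in this generality, by a theorem of Delano\"e~\cite{Dn}. Nor can the hypothesis on geodesics simply be dropped. We exhibit a nondegenerate tensor field on a ball that has no nonzero multiple equal to a Ricci tensor.

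The idea of the proof is that a domain which is large for $T$ may be thin for~$g$. We stretch $g$ by a factor $\eps^{-1}$ along~$\Sigma$. By the Bianchi identity, the identity map from $(M,g)$ to $(M,T)$ must be harmonic~\cite{Ham,DKo}. As $\eps\to0$, this condition turns into the geodesic equation, while the metric becomes a Kasner metric along each geodesic. This is a Riemannian version of the velocity-dominated expansions of cosmology~\cite{ELS,AR,DHRW}. We solve the resulting constraint equations with a second large parameter and build a solution up to an error of infinite order in~$\eps$. To remove the error, we add a diffeomorphism to the unknowns, as DeTurck does; see~\cite[Chapter~5]{Bes}. The main analytical point is an estimate for the adjoint of the linearised operator that is uniform in~$\eps$. It follows from a Carleman inequality of the classical type~\cite[Chapter~VIII]{Hor}, and its uniformity again comes from the geodesic equation. We pass from this estimate to a right inverse by a variational device familiar from~\cite{Cor}. Related uses of unique continuation for the Ricci operator appear in~\cite{AH,Led}.

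Section~\ref{sec_main} contains the statement of the main theorem. In Section~\ref{sec_Ricci}, we record the curvature of the stretched metrics. Section~\ref{sec_approx} produces approximate solutions, and Section~\ref{sec_exact} turns them into exact ones. Section~\ref{sec_groups} treats Lie groups. Section~\ref{sec_examples} presents further examples and the obstruction on the ball.

\section{Geodesic sweeps}\label{sec_main}

Throughout, $M$ is a manifold of dimension $n\ge3$ without boundary, $m=n-1$, and $T$ is a nondegenerate symmetric (0,2)-tensor field on $M$ with Levi-Civita connection~$\nabla^T$. All objects are smooth unless stated otherwise.

A \emph{geodesic sweep} of an open set $U\subset M$ is a diffeomorphism $\Phi:\Sigma\times\RR\to U$ with the following properties: $\Sigma$ is a connected non-compact manifold without boundary, and each curve $\Phi(y,\cdot)$ is a reparametrised geodesic of~$T$. These geodesics may be incomplete, their causal type may vary with~$y$, and they need not be orthogonal to any hypersurface.

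\begin{theorem}\label{thm_main}
Suppose $U$ admits a geodesic sweep. For every compact set $K\subset U$, there exists a smooth Riemannian metric $g$ on a neighbourhood of $K$ such that $\Ric(g)=T$.
\end{theorem}

Since $cT$ has the same geodesics as $T$, the conclusion also holds for $cT$ whenever $c\ne0$.

The proof occupies Sections~\ref{sec_Ricci}--\ref{sec_exact}. Let us normalise the sweep. Choose $R$ with $K\subset\Phi(\Sigma\times(-R,R))$. If $s$ is the coordinate on~$\RR$, then $\nabla^T_{\partial_s}\partial_s=a\,\partial_s$ for a smooth function~$a$. Define $t(y,s)$ by
\begin{align*}
\partial_s^2t=a\,\partial_st,\qquad t(y,-R)=0,\qquad t(y,R)=1.
\end{align*}
Then $\partial_st>0$, and $t$ is an affine parameter on each geodesic. The coordinates $(y,t)$ identify $U$ with an open neighbourhood of $\Sigma\times[0,1]$ in $\Sigma\times\RR$, and
\begin{align*}
\nabla^T_{\partial_t}\partial_t=0.
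\end{align*}
Fix a compact connected domain $D\subset\Sigma$ with smooth boundary such that $K$ lies in the interior $Y^\circ$ of
\begin{align*}
Y=D\times[0,1].
\end{align*}
The boundary of $D$ is non-empty. Fix also an open set $\Omega$ with smooth boundary such that $K\subset\Omega$ and $\overline\Omega\subset Y^\circ$. Finally, define a 1-form and a function on $D=D\times\{0\}$ by
\begin{align}\label{theta_lambda}
\theta=T(\partial_t,\cdot)|_{TD},\qquad \lambda=T(\partial_t,\partial_t).
\end{align}

\section{The Ricci curvature}\label{sec_Ricci}

Consider a metric on $Y$ of the form
\begin{align}\label{metric}
g=N^2dt^2+\eps^{-2}\gamma,
\end{align}
where $\eps>0$, $N$ is a positive function, and $\gamma$ is a $t$-dependent metric on~$D$. A dot stands for $\partial_t$. Put $k=\frac12\gamma^{-1}\dot\gamma$, which is a $\gamma$-self-adjoint endomorphism of~$TD$. We always require
\begin{align}\label{gauge}
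\dot N=(\tr k)N.
\end{align}
Equivalently, the density $N^{-1}dV_\gamma$ is independent of~$t$. Denote
\begin{align*}
H(k)=(\tr k)^2-\tr(k^2),\qquad
J(\gamma,k,N)=N\divg_\gamma\big(N^{-1}(k-(\tr k)\Id)\big),
\end{align*}
where $(\divg A)_j=\nabla_iA^i_j$. The letter $S$ stands for scalar curvature. If $\varphi$ is a map into $(M,T)$, then $\Delta_g\varphi$ is its tension field, and $\Delta_\gamma\varphi$ is the tension field of $\varphi(\cdot,t)$.

\begin{lemma}\label{lem_Ricci}
Let $g$ satisfy~\eqref{metric} and~\eqref{gauge}. Then
\begin{align}
\Ric(g)|_{TD}&=\Ric(\gamma)-N^{-1}\nabla_\gamma^2N-\tfrac12\eps^{-2}N^{-2}(\ddot\gamma-\dot\gamma\gamma^{-1}\dot\gamma),\label{Ric_tan}\\
\Ric(g)(\partial_t,\cdot)|_{TD}&=J(\gamma,k,N),\label{Ric_mix}\\
\Ric(g)(\partial_t,\partial_t)&=H(k)+\eps^2N^2\big(\tr_\gamma(\Ric(g)|_{TD})-S(\gamma)\big).\label{Ric_tt}
\end{align}
For every map $\varphi:Y\to M$,
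\begin{align}\label{tension}
N^2\Delta_g\varphi=\nabla^T_{\partial_t}\dot\varphi+\eps^2N^2\big(\Delta_\gamma\varphi+d\varphi(\nabla_\gamma\log N)\big).
\end{align}
\end{lemma}

\begin{proof}
The slices have unit normal $\nu=N^{-1}\partial_t$ and shape operator $A=N^{-1}k$. The Gauss and Riccati equations give
\begin{align*}
\Ric(g)|_{TD}=\Ric(\gamma)-N^{-1}\nabla^2_\gamma N-\eps^{-2}\gamma\big(N^{-1}\dot A+(\tr A)A\big).
\end{align*}
By~\eqref{gauge}, the last bracket equals $N^{-2}\dot k$. Since $2\gamma\dot k=\ddot\gamma-\dot\gamma\gamma^{-1}\dot\gamma$, we obtain~\eqref{Ric_tan}. Formulas~\eqref{Ric_mix} and~\eqref{Ric_tt} are the contracted Codazzi and Gauss equations
\begin{align*}
\Ric(g)(\nu,\cdot)|_{TD}&=\divg_\gamma A-d\tr A,\\
\Ric(g)(\nu,\nu)-\eps^2\tr_\gamma(\Ric(g)|_{TD})&=(\tr A)^2-\tr(A^2)-\eps^2S(\gamma).
\end{align*}
To get~\eqref{tension}, write the tension field in divergence form. The volume density is $\eps^{-m}N\,dV_\gamma\,dt$, and the coefficient of $\dot\varphi$ vanishes by~\eqref{gauge}.
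\end{proof}

\section{Approximate solutions}\label{sec_approx}

We write $O(\eps^\infty)$ for a family of tensor fields whose $C^j$ norm is $O(\eps^L)$ for all $j$ and~$L$. Norms are taken with respect to a fixed auxiliary Riemannian metric unless we indicate otherwise.

\begin{proposition}\label{prop_approx}
Let $\mathcal U$ be a $C^1$-neighbourhood of the inclusion $Y\to M$. There exist $\eps_0>0$ and families $N_\eps$, $\gamma_\eps$ and $\varphi_\eps\in\mathcal U$, smooth in $(y,t,\eps)\in Y\times[0,\eps_0]$, with the following properties:
\begin{enumerate}
\item Each $N_\eps$ is positive, and each $\gamma_\eps$ is a $t$-dependent metric on~$D$.
\item The curves $\varphi_0(y,\cdot)$ are affinely parametrised geodesics of~$T$.
\item The metrics $g_\eps=N_\eps^2dt^2+\eps^{-2}\gamma_\eps$ satisfy $\Ric(g_\eps)-\varphi_\eps^*T=O(\eps^\infty)$.
\end{enumerate}
\end{proposition}

Formulas~\eqref{Ric_mix} and~\eqref{Ric_tt} suggest that we need initial data with $J=\theta$ and $H=\lambda$. It will be enough to solve these equations approximately, because we can tilt the geodesics afterwards. The next lemma is the only place where we use the non-compactness of $\Sigma$ and the inequality $n\ge3$.

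\begin{lemma}\label{lem_constraints}
There exist metrics $\gamma^\rho$, $\gamma^\rho$-self-adjoint endomorphisms $k^\rho$ and positive functions $N^\rho$ on $D$ such that
\begin{align*}
J(\gamma^\rho,k^\rho,N^\rho)\to\theta,\qquad H(k^\rho)\to\lambda
\end{align*}
in $C^\infty(D)$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
The connected non-compact manifold $\Sigma$ carries a function $f$ without critical points; see~\cite{Hir}. Choose a vector field $Z$ with $Zf=1$.

We claim that the equation $Z\psi=a$ is solvable on $D$ for every function~$a$. Since $f$ is bounded on~$D$, the forward orbit of each $y\in D$ leaves~$D$. Thus, $y$ lies in an embedded flow box whose forward end is disjoint from~$D$. If $a$ is supported close to~$y$, integrate it along the flow in this box and cut off the result near the forward end. The general case follows by a partition of unity.

Apply the claim with $-a$ equal to the divergence of $Z$ relative to some positive density. Multiplying that density by $e^\psi$, we obtain a $Z$-invariant one. Choose a metric $\hat\gamma$ on $D$ for which $Z$ is a unit normal to $\ker df$. As $m\ge2$, we may rescale $\hat\gamma$ on $\ker df$ so that $dV_{\hat\gamma}$ is the invariant density. Then $Z$ is a unit gradient field with zero divergence. Hence $\nabla_ZZ=0$, and the orthogonal projection $\Pi$ onto $Z$ satisfies
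\begin{align*}
\divg_{\hat\gamma}\Pi=0,\qquad \tr\Pi=1,\qquad H(\Pi)=0.
\end{align*}

There is a self-adjoint $A$ with $\divg_{\hat\gamma}A=\theta$. Indeed, the Dirichlet problem
\begin{align*}
\divg_{\hat\gamma}(\mathcal L_W\hat\gamma)=\theta,\qquad W|_{\partial D}=0,
\end{align*}
is strongly elliptic and self-adjoint. Its kernel consists of Killing fields vanishing on $\partial D$, so it is trivial. We take $A=\hat\gamma^{-1}\mathcal L_W\hat\gamma$.

Write $H(k,k')=\tr k\tr k'-\tr(kk')$, and note that $H(\Pi,\Id)=m-1\ne0$. There is a unique function $u$ such that
\begin{align*}
k'=A-\frac{\tr A}{m-1}\Id+u\Id
\end{align*}
satisfies $H(\Pi,k')=0$. Define
\begin{align*}
k^\rho=\rho\,\Pi+k'+\frac{\lambda-H(k')}{2(m-1)\rho}\Id,\qquad
\gamma^\rho=e^{2u/\rho}\hat\gamma,\qquad N^\rho=e^{mu/\rho}.
\end{align*}
Expanding $H(k^\rho)$, we find $H(k^\rho)=\lambda+O(\rho^{-1})$.

For a function $v$ and a self-adjoint endomorphism $p$,
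\begin{align*}
e^{mv}\divg_{e^{2v}\hat\gamma}(e^{-mv}p)=\divg_{\hat\gamma}p-(\tr p)\,dv.
\end{align*}
Take $v=u/\rho$ and $p=k^\rho-(\tr k^\rho)\Id$. Because $k'-(\tr k')\Id=A-(m-1)u\Id$, we have
\begin{align*}
\divg_{\hat\gamma}p=\theta-(m-1)\,du+O(\rho^{-1}),\qquad \tr p=-(m-1)\rho+O(1).
\end{align*}
The terms containing $du$ cancel to leading order, and $J(\gamma^\rho,k^\rho,N^\rho)=\theta+O(\rho^{-1})$. All these estimates hold in every $C^j$ norm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_approx}]
We first choose initial velocities. Let $y\in D$, and let $(\theta',\lambda')\in T_y^*D\times\RR$ be close to the value of $(\theta,\lambda)$ at~$y$. We seek $V\in T_{(y,0)}M$ close to $\partial_t$ such that
\begin{align*}
T(V,\cdot)|_{TD}=\theta',\qquad T(V,V)=\lambda'.
\end{align*}
Writing $T(V,\cdot)=\theta'+a\,dt$, we arrive at the scalar equation
\begin{align*}
T^{-1}(\theta'+a\,dt,\theta'+a\,dt)=\lambda'.
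\end{align*}
By~\eqref{theta_lambda}, it holds at $(\theta',\lambda',a)=(\theta,\lambda,\lambda)$. The $a$-derivative of its left-hand side there is $2\,dt(\partial_t)=2$. The implicit function theorem yields a smooth solution $V(\theta',\lambda')$ with $V(\theta,\lambda)=\partial_t$.

Take the data from Lemma~\ref{lem_constraints}, and set
\begin{align}\label{V_eps}
V_\eps=V\Big(J(\gamma^\rho,k^\rho,N^\rho),\ H(k^\rho)+\eps^2(N^\rho)^2\big(\tr_{\gamma^\rho}(T|_{TD})-S(\gamma^\rho)\big)\Big).
\end{align}
As $\rho\to\infty$, the field $V_0$ tends to $\partial_t$ in $C^\infty(D)$. Fix $\rho$ so large that
\begin{align*}
\varphi_0(y,t)=\exp^T_{(y,0)}(tV_0(y))
\end{align*}
is defined on $Y$ and lies in the interior of~$\mathcal U$. Then $V_\eps$ is defined for all small~$\eps$.

Consider the system
\begin{align}
\ddot\gamma-\dot\gamma\gamma^{-1}\dot\gamma&=2\eps^2N^2\big(\Ric(\gamma)-N^{-1}\nabla_\gamma^2N-(\varphi^*T)|_{TD}\big),\label{ev1}\\
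\nabla^T_{\partial_t}\dot\varphi&=-\eps^2N^2\big(\Delta_\gamma\varphi+d\varphi(\nabla_\gamma\log N)\big).\label{ev2}
\end{align}
Here $N$ abbreviates $N^\rho\,dV_\gamma/dV_{\gamma^\rho}$, so~\eqref{gauge} holds automatically. At $t=0$, we require
\begin{align}\label{initial}
\gamma=\gamma^\rho,\qquad \dot\gamma=2\gamma^\rho k^\rho,\qquad \varphi(y,0)=(y,0),\qquad \dot\varphi=V_\eps.
\end{align}
For $\eps=0$, the pair $(\gamma^\rho e^{2tk^\rho},\varphi_0)$ is a solution on all of~$Y$.

Using the exponential map of the auxiliary metric, represent maps near $\varphi_0$ by sections $\zeta$ of $\varphi_0^*TM$. Identify the fibres of this bundle along the $t$-lines. Then $w=(\gamma,\zeta)$ is a $t$-dependent section of a vector bundle over~$D$, and~\eqref{ev1}--\eqref{ev2} takes the form
\begin{align*}
\ddot w=F_0(y,t,w,\dot w)+\eps^2F_1(y,t,w,\partial_yw,\partial_y^2w).
\end{align*}
Substitute a formal series $w=\sum_{j\ge0}\eps^{2j}w_j$, where $w_0$ is the solution just found. For $j\ge1$, the coefficient $w_j$ must satisfy a linear ordinary differential equation in~$t$, with $y$ as a parameter. The inhomogeneous term is determined by $w_0,\ldots,w_{j-1}$, and the initial values are determined by~\eqref{initial}. Hence every $w_j$ exists and is smooth on~$Y$. Borel's lemma provides smooth families $\gamma_\eps$ and $\varphi_\eps$ with this Taylor series at $\eps=0$. They satisfy~\eqref{ev1}--\eqref{initial} up to $O(\eps^\infty)$. For small~$\eps_0$, we have $\varphi_\eps\in\mathcal U$, and properties~1 and~2 hold.

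It remains to estimate $E=\Ric(g_\eps)-\varphi_\eps^*T$. We omit the subscript~$\eps$. Lemma~\ref{lem_Ricci} gives
\begin{align*}
E|_{TD}=O(\eps^\infty),\qquad \Delta_g\varphi=O(\eps^\infty).
\end{align*}
Put $\alpha=E(\partial_t,\partial_t)$ and $\beta=E(\partial_t,\cdot)|_{TD}$. By~\eqref{Ric_mix} and~\eqref{Ric_tt}, these are bounded in every $C^j$ norm as $\eps\to0$. By~\eqref{V_eps} and~\eqref{initial}, their restrictions to $t=0$ are $O(\eps^\infty)$. The contracted Bianchi identity implies
\begin{align*}
\divg_gE-\tfrac12d\tr_gE=-T(\Delta_g\varphi,d\varphi)=O(\eps^\infty).
\end{align*}
In coordinates, the $c$th component of the left-hand side is
\begin{align*}
(\det g)^{-1/2}\partial_a\big((\det g)^{1/2}g^{ab}E_{bc}\big)-\tfrac12g^{ab}\partial_cE_{ab}.
\end{align*}
Using~\eqref{gauge} and the estimate for $E|_{TD}$, we obtain
\begin{align*}
\dot\alpha+2\eps^2N\divg_\gamma(N\beta)=O(\eps^\infty),\qquad
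\dot\beta-\tfrac12d_y\alpha=O(\eps^\infty).
\end{align*}
Suppose $\beta=O(\eps^L)$ in every $C^j$ norm. Integrating the first equation in~$t$ gives $\alpha=O(\eps^{L+2})$ in the same sense. The second then gives $\beta=O(\eps^{L+2})$. Induction starting from $L=0$ proves property~3.
\end{proof}

\section{Metrics with prescribed Ricci curvature}\label{sec_exact}

Choose a $C^1$-open neighbourhood $\mathcal V$ of the inclusion $\overline\Omega\to M$ that consists of embeddings $\Psi$ with $K\subset\Psi(\Omega)$. Apply Proposition~\ref{prop_approx} with $\mathcal U$ so small that its elements are immersions and restrict to elements of~$\mathcal V$. Then
\begin{align*}
T_\eps=\varphi_\eps^*T
\end{align*}
is nondegenerate and smooth in $(y,t,\eps)\in Y\times[0,\eps_0]$. We will solve the equation $\Ric(g_\eps+h)=\psi^*T_\eps$ for a small tensor field $h$ and a map $\psi$ close to the identity. In this section, $C$ denotes positive constants independent of~$\eps$.

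\subsection{The linearised equation}

Fix an integer $s>\frac n2+3$. Let $\mathcal X=H^{s+2}(\Omega)\times H^{s+1}(\Omega)$ be the Sobolev space of pairs $(h,\xi)$, where $h$ is a symmetric (0,2)-tensor field and $\xi$ is a vector field. Define
\begin{align*}
L_\eps:\mathcal X\to H^s(\Omega),\qquad L_\eps(h,\xi)=d\Ric_{g_\eps}(h)-\mathcal L_\xi T_\eps.
\end{align*}

\begin{proposition}\label{prop_inverse}
There exists $q>0$ such that, for all small $\eps>0$, the operator $L_\eps$ has a linear right inverse $R_\eps$ with $\|R_\eps\|\le C\eps^{-q}$.
\end{proposition}

The proof rests on two lemmas. Cover $D$ by finitely many charts $(y^i)$, each relatively compact in a larger one. We call $(t,z^i)$, where $z^i=y^i/\eps$, \emph{stretched coordinates}.

\begin{lemma}\label{lem_bounded}
In stretched coordinates, the components of $g_\eps$ and $g_\eps^{-1}$ and the Christoffel symbols of $T_\eps$ are bounded, together with their derivatives of each order, uniformly in~$\eps$.
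\end{lemma}

\begin{proof}
Since $\partial_{z^i}=\eps\partial_{y^i}$, every smooth function of $(y,t,\eps)\in Y\times[0,\eps_0]$ obeys such bounds. This settles the claim for
\begin{align*}
g_\eps=N_\eps^2dt^2+(\gamma_\eps)_{ij}dz^idz^j
\end{align*}
and its inverse. On passing from $y$ to~$z$, a Christoffel symbol gains a factor $\eps$ for each lower index along $D$ and a factor $\eps^{-1}$ for an upper one. The only symbols that acquire a negative power are $\eps^{-1}\Gamma^i_{tt}$. By property~2 in Proposition~\ref{prop_approx}, the $t$-lines are geodesics of~$T_0$. Therefore, $\Gamma^i_{tt}$ vanishes at $\eps=0$, and $\eps^{-1}\Gamma^i_{tt}$ is smooth in $(y,t,\eps)$.
\end{proof}

The second lemma is a standard Carleman inequality. We include the proof because the dependence of the constants is essential. Here $\Delta=\divg\nabla$.

\begin{lemma}\label{lem_Carleman}
Let $t$ be a function with values in $[0,1]$ on a Riemannian $n$-manifold without boundary. Suppose $|\nabla t|\ge\Lambda^{-1}$ and $|\nabla^jt|\le\Lambda$ for $1\le j\le4$. There exist $\mu,\tau_0,C>0$, depending only on $n$ and~$\Lambda$, such that the weight $\omega=e^{\mu t}$ satisfies
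\begin{align*}
\tau\int e^{2\tau\omega}(u^2+|\nabla u|^2)\le C\int e^{2\tau\omega}(\Delta u)^2
\end{align*}
for all $\tau\ge\tau_0$ and all smooth compactly supported functions~$u$.
\end{lemma}

\begin{proof}
Put $v=e^{\tau\omega}u$. Then $e^{\tau\omega}\Delta u=P_+v+P_-v$, where
\begin{align*}
P_+v=\Delta v+\tau^2|\nabla\omega|^2v,\qquad P_-v=-2\tau\langle\nabla\omega,\nabla v\rangle-\tau(\Delta\omega)v.
\end{align*}
Integration by parts gives
\begin{align*}
2\int P_+v\,P_-v=4\tau\int\nabla^2\omega(\nabla v,\nabla v)+4\tau^3\int\nabla^2\omega(\nabla\omega,\nabla\omega)v^2-\tau\int(\Delta^2\omega)v^2.
\end{align*}
Denote $I_1=\int\omega|\nabla v|^2$ and $I_0=\int\omega|\nabla\omega|^2v^2$. Since $\nabla^2\omega=\mu\omega(\mu\,dt^2+\nabla^2t)$, we find
\begin{align*}
\int e^{2\tau\omega}(\Delta u)^2\ge\int(P_+v)^2-4\Lambda\mu\tau I_1+4\mu\tau^3(\mu\Lambda^{-2}-\Lambda)I_0-C\tau\int v^2,
\end{align*}
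where $C$ may depend on~$\mu$. Another integration by parts shows that
\begin{align*}
I_1=\tau^2I_0+\tfrac12\int(\Delta\omega)v^2-\int\omega v\,P_+v.
\end{align*}
Write $-4\Lambda I_1=I_1-(4\Lambda+1)I_1$, and apply this identity to the second summand. The resulting term with $v\,P_+v$ is at least $-\int(P_+v)^2-C\tau^2\int v^2$. Thus, for $\tau\ge1$,
\begin{align*}
\int e^{2\tau\omega}(\Delta u)^2\ge\mu\tau I_1+\mu\tau^3(4\mu\Lambda^{-2}-8\Lambda-1)I_0-C\tau^2\int v^2.
\end{align*}
Fix $\mu$ with $4\mu\Lambda^{-2}=8\Lambda+2$. For large~$\tau$, the right-hand side is at least $C^{-1}\int(\tau|\nabla v|^2+\tau^3v^2)$. The lemma follows because $e^{\tau\omega}\nabla u=\nabla v-\tau v\nabla\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_inverse}]
Until the last paragraph of the proof, covariant derivatives, norms and integrals refer to $g=g_\eps$. Let $\Theta=\nabla^{T_\eps}-\nabla$ be the difference of the two Levi-Civita connections. By Lemma~\ref{lem_bounded}, the tensor $\Theta$, the curvature of~$g$, the function $t$ and their covariant derivatives of each order are bounded uniformly in~$\eps$. Also, $|\nabla t|=N_\eps^{-1}$ is bounded away from zero.

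The linearised Ricci operator is
\begin{align*}
d\Ric_g(h)=\tfrac12\Delta_Lh+\sym\nabla\big(\divg h-\tfrac12d\tr h\big),
\end{align*}
where the Lichnerowicz Laplacian $\Delta_L$ differs from $\nabla^*\nabla$ by a curvature term of order zero; see~\cite[Theorem~1.174]{Bes}. For a symmetric 2-tensor field $\sigma$, put
\begin{align*}
\mathcal A\sigma&=\tfrac12\Delta_L\sigma+\sym\nabla\divg\sigma-\tfrac12(\divg\divg\sigma)g,\\
\mathcal B\sigma&=\divg\sigma+\Theta(\sigma),\qquad \Theta(\sigma)^c=\Theta^c_{ab}\sigma^{ab}.
\end{align*}
If $\eta=T_\eps(\xi,\cdot)$, then $\mathcal L_\xi T_\eps=2\sym\nabla^{T_\eps}\eta$. Consequently, for compactly supported~$\sigma$,
\begin{align}\label{adjoint}
\int\langle L_\eps(h,\xi),\sigma\rangle=\int\big(\langle h,\mathcal A\sigma\rangle+2\langle\eta,\mathcal B\sigma\rangle\big).
\end{align}

Consider the second-order operator $\mathcal P\sigma=(\mathcal A\sigma,\nabla\mathcal B\sigma)$. We claim that
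\begin{align}\label{coercive}
\|\sigma\|_{H^2}\le C\|\mathcal P\sigma\|_{L^2},\qquad \sigma\in C_c^\infty(Y^\circ).
\end{align}
Substituting $\divg\sigma=\mathcal B\sigma-\Theta(\sigma)$ into the formula for $\mathcal A\sigma$ yields the pointwise bound
\begin{align}\label{pointwise}
|\nabla^*\nabla\sigma|\le C(|\mathcal P\sigma|+|\sigma|+|\nabla\sigma|).
\end{align}
Take a partition of unity on~$D$, independent of $\eps$ and subordinate to our charts. Let $u$ be the product of one of its members with a component of $\sigma$ in the corresponding stretched coordinates. Then $|\Delta u|$ is also bounded by a constant times the right-hand side of~\eqref{pointwise}. Applying Lemma~\ref{lem_Carleman} to all such $u$ and summing, we get
\begin{align*}
\tau\int e^{2\tau\omega}(|\sigma|^2+|\nabla\sigma|^2)\le C\int e^{2\tau\omega}(|\mathcal P\sigma|^2+|\sigma|^2+|\nabla\sigma|^2).
\end{align*}
Fix a large~$\tau$, independent of~$\eps$, and absorb the last two terms. Since $1\le\omega\le e^\mu$, this gives $\|\sigma\|_{H^1}\le C\|\mathcal P\sigma\|_{L^2}$. Integration by parts and the curvature bounds show that
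\begin{align*}
\|\nabla^2\sigma\|_{L^2}\le C(\|\nabla^*\nabla\sigma\|_{L^2}+\|\sigma\|_{H^1}).
\end{align*}
Together with~\eqref{pointwise}, this proves~\eqref{coercive}.

Now let $F\in H^s(Y^\circ)$. By~\eqref{coercive} and the Riesz representation theorem, there is a unique $\sigma_F\in H_0^2(Y^\circ)$ such that
\begin{align}\label{weak}
\int\langle\mathcal P\sigma_F,\mathcal P\sigma\rangle=\int\langle F,\sigma\rangle,\qquad \sigma\in H^2_0(Y^\circ).
\end{align}
It depends linearly on~$F$, and $\|\sigma_F\|_{H^2}\le C\|F\|_{L^2}$.

The principal symbol of $\mathcal P$ at a unit covector $e$ sends $\sigma$ to
\begin{align*}
\Big(\tfrac12\sigma-\sym(e\otimes\sigma e)+\tfrac12\sigma(e,e)g,\ -e\otimes\sigma e\Big).
\end{align*}
This map is injective, with a lower bound that depends only on~$n$. Thus, in stretched coordinates, $\mathcal P^*\mathcal P$ is a uniformly strongly elliptic fourth-order operator. Its coefficients and their derivatives are uniformly bounded by Lemma~\ref{lem_bounded}. The $g$-distance from $\Omega$ to $\partial Y$ is bounded away from zero. We may therefore cover $\Omega$ by stretched coordinate balls of a fixed radius whose doubles lie in $Y^\circ$ and have bounded overlap. Summing the squares of the interior estimates for $\mathcal P^*\mathcal P\sigma_F=F$ over these balls, we obtain
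\begin{align*}
\|\sigma_F\|_{H^{s+4}(\Omega)}\le C\|F\|_{H^s(Y^\circ)}.
\end{align*}
Define $h$ and $\xi$ by
\begin{align*}
h=\mathcal A\sigma_F,\qquad T_\eps(\xi,\cdot)=\eta=\tfrac12\nabla^*\nabla\mathcal B\sigma_F.
\end{align*}
Formulas~\eqref{adjoint} and~\eqref{weak} show that $L_\eps(h,\xi)=F$. Moreover,
\begin{align*}
\|h\|_{H^{s+2}(\Omega)}+\|\eta\|_{H^{s+1}(\Omega)}\le C\|F\|_{H^s(Y^\circ)}.
\end{align*}

We now return to the fixed auxiliary metric. Its Sobolev norms and those of $g_\eps$ bound each other up to a constant times a power of $\eps^{-1}$. In the fixed norms, $T_\eps^{-1}$ is uniformly bounded in every $C^j$, so $\eta$ controls~$\xi$. Composing $F\mapsto(h,\xi)$ with a fixed extension operator $H^s(\Omega)\to H^s(Y^\circ)$ gives~$R_\eps$.
\end{proof}

\subsection{The nonlinear equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For small $\xi$, define $\psi_\xi:\overline\Omega\to Y^\circ$ by $\psi_\xi(x)=\exp_x\xi(x)$, using the auxiliary metric. Set
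\begin{align*}
\mathcal F_\eps(h,\xi)=\Ric(g_\eps+h)-\psi_\xi^*T_\eps.
\end{align*}
This is a smooth map from a ball around $0\in\mathcal X$, of radius independent of~$\eps$, to $H^s(\Omega)$. Its second derivative on this ball is bounded by $C\eps^{-b}$ for some $b>0$. To see this, recall that $H^s(\Omega)$ is an algebra. The term $\psi_\xi^*T_\eps$ is a smooth pointwise function of $x$, $\eps$, $\xi$ and $\partial\xi$. The term $\Ric(g_\eps+h)$ is a polynomial in the first and second derivatives of $g_\eps+h$ and in
\begin{align*}
(g_\eps+h)^{-1}=(\Id+g_\eps^{-1}h)^{-1}g_\eps^{-1}.
\end{align*}
Finally, $g_\eps^{-1}=O(1)$ and $g_\eps=O(\eps^{-2})$ in every $C^j$ norm.

The derivative of $\mathcal F_\eps$ at $0$ is $L_\eps$. Write
\begin{align*}
\mathcal F_\eps(R_\eps F)=E_\eps+F+\mathcal N_\eps(F),\qquad E_\eps=\mathcal F_\eps(0).
\end{align*}
Proposition~\ref{prop_approx} says that $\delta_\eps=\|E_\eps\|_{H^s}$ is $O(\eps^\infty)$. By Proposition~\ref{prop_inverse}, for small~$\eps$, the map $\mathcal N_\eps$ is defined on the ball $\|F\|_{H^s}\le2\delta_\eps$. It vanishes at $0$, and its Lipschitz constant on this ball is at most
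\begin{align*}
C\eps^{-b-2q}\delta_\eps\le\tfrac12.
\end{align*}
Hence $F\mapsto-E_\eps-\mathcal N_\eps(F)$ is a contraction of the ball into itself. If $F$ is the fixed point, then $(h,\xi)=R_\eps F$ satisfies
\begin{align*}
\Ric(g_\eps+h)=(\varphi_\eps\circ\psi_\xi)^*T,\qquad \|(h,\xi)\|_{\mathcal X}=O(\eps^\infty).
\end{align*}

By the choice of~$s$, the map $\Psi=\varphi_\eps\circ\psi_\xi$ and the tensor field $h$ are of class~$C^4$. As $\eps\to0$, the map $\Psi$ tends to $\varphi_0|_{\overline\Omega}\in\mathcal V$ in~$C^1$. Fix $\eps$ so small that $\Psi\in\mathcal V$ and $g_\eps+h$ is positive-definite. Then $g=(\Psi^{-1})^*(g_\eps+h)$ is a $C^3$ Riemannian metric on $\Psi(\Omega)\supset K$, and $\Ric(g)=T$.

According to DeTurck and Kazdan~\cite[Theorem~4.5]{DKa}, a $C^3$ Riemannian metric whose Ricci tensor is smooth and nondegenerate in a chart is itself smooth in that chart. Thus, $g$ is smooth.
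\end{proof}

\section{The case where $M$ is a Lie group}\label{sec_groups}

Let $G$ be a connected Lie group of dimension at least~3 with Lie algebra~$\ggo$. When $\ggo$ is semisimple, $B$ denotes its Killing form, and $\ggo=\kg\oplus\pg$ is a Cartan decomposition.

\begin{theorem}\label{thm_groups}
Let $T$ be a nondegenerate left-invariant symmetric (0,2)-tensor field on~$G$. Assume that one of the following holds:
\begin{enumerate}
\item $G$ is solvable and simply connected.
\item $G$ is non-compact and semisimple, and $T$ is definite.
\item $G$ is non-compact and semisimple, and $T(\kg,\pg)=0$.
\item $G$ is semisimple, and $\dim\pg>\dim\kg$. This is the case for all split groups.
\end{enumerate}
Then $T$ is the Ricci tensor of a Riemannian metric on every relatively compact open subset of~$G$.
\end{theorem}

\begin{proof}
By the Koszul formula, $T(\nabla^T_XX,Z)=-T(X,[X,Z])$ for $X,Z\in\ggo$. It suffices to find $X\ne0$ with three properties: $T(X,[X,\ggo])=0$, the subgroup $G_X=\exp(\RR X)$ is closed and isomorphic to~$\RR$, and $G/G_X$ is non-compact. Indeed, the cosets $xG_X$ are then geodesics of~$T$. The principal $\RR$-bundle $G\to G/G_X$ is trivial, so $G$ has a geodesic sweep, and Theorem~\ref{thm_main} applies.

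In case~1, we have $[\ggo,\ggo]\ne\ggo$. Choose $X\ne0$ with $T(X,[\ggo,\ggo])=0$. Connected Lie subgroups of $G$ are closed and simply connected. Also, $G\cong(G/G_X)\times\RR$ is contractible, so $G/G_X$ is non-compact.

In the other cases, write $T=B(A\cdot,\cdot)$. We claim that $A$ has an eigenvector $X\in\ggo$ with $B(X,X)\ge0$. In case~2, diagonalise $B$ and $T$ simultaneously. In case~3, $A$ preserves $\pg$ and is self-adjoint for the inner product $B|_\pg$.

In case~4, suppose $B$ is negative on all real eigenvectors of~$A$. The eigenvector at the end of a non-trivial Jordan chain is $B$-null, so real eigenvalues have no such chains. Hence $B$ is negative-definite on the sum of the corresponding generalised eigenspaces. On the orthogonal complement of this sum, $B$ has split signature. Indeed, after complexification, the generalised eigenspaces with eigenvalues in the upper half-plane span a half-dimensional subspace that is isotropic for the Hermitian extension of~$B$. Therefore, $\dim\pg\le\dim\kg$, a contradiction. This proves the claim.

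The invariance of $B$ gives $T(X,[X,\ggo])=0$. If $G_X$ were not a closed copy of~$\RR$, its closure would be compact. Then $\ad X$ would be skew-symmetric for some inner product, which would force $B(X,X)<0$.

Finally, suppose $G/G_X$ is compact. Then the orbit $\Ad(G)X$ is bounded. If $\ad Z$ is nilpotent, the polynomial $r\mapsto\Ad(\exp rZ)X$ must be constant, so $[Z,X]=0$. Such elements $Z$ span an ideal that contains every non-compact simple ideal of~$\ggo$. Thus, $X$ lies in the sum of the compact ideals, and again $B(X,X)<0$. This contradiction completes the proof.
\end{proof}

\begin{remark}
Suppose $G$ is non-compact and $T$ is positive-definite. Delano\"e~\cite[Theorem~1]{Dn} proved that a Riemannian metric is not the Ricci tensor of any complete metric if the eigenvalues of its curvature operator on symmetric 2-tensors are bounded above by a constant less than~1. This applies to $cT$ for all large~$c$. Thus, Theorems~\ref{thm_main} and~\ref{thm_groups} have no analogue for complete metrics. We do not know whether they have one for incomplete metrics defined on the whole manifold.
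\end{remark}

\section{Examples}\label{sec_examples}

\begin{example}
Let $G$ be non-compact and simple, and put $Q=B|_\pg-B|_\kg$. Section~4 of~\cite{AGP} considers the tensor fields
\begin{align*}
T=-T_\pg Q|_\pg+\sum_iT_iQ|_{\kg_i},\qquad T_\pg,T_i>0,
\end{align*}
where the $\kg_i$ are the simple ideals and the centre of~$\kg$. By~\cite[Theorem~4.1]{AGP}, a solution of~\eqref{PRC} in the corresponding class of naturally reductive metrics exists only if the coefficients satisfy an algebraic equation. Case~3 of Theorem~\ref{thm_groups} gives solutions on all bounded domains for all values of the coefficients. For instance, let $G=\mathsf G_2^{\mathbb C}$ and $T_1/T_\pg<\sqrt5-2$. Then no metric in that class satisfies~\eqref{PRCc} for any~$c$; see~\cite[Example~7.1]{AGP}. Nevertheless,~\eqref{PRCc} is solvable on every bounded domain for every $c\ne0$.
\end{example}

\begin{example}
Let $T$ be a Riemannian metric. Suppose $\exp^T_p$ is a diffeomorphism from an open star-shaped set $O\subset T_pM$ onto its image. Given a unit vector $v\in T_pM$, the set
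\begin{align*}
U=\exp^T_p\big(O\setminus\{rv\,|\,r\ge0\}\big)
\end{align*}
has a geodesic sweep with $\Sigma=S^{n-1}\setminus\{v\}$. To construct it, rescale the radial vector field so that it becomes complete on~$U$, and flow from a small geodesic sphere. Two cases are of particular interest.

First, let $(M,T)$ be complete, simply connected and free of conjugate points, such as a Cartan--Hadamard manifold. Then $O=T_pM$ is admissible for every~$p$. Given a compact set~$K$, choose a geodesic ray disjoint from~$K$, and let $p$ and $v$ be its initial point and velocity. Then $K\subset U$. Thus, $cT$ is a Ricci tensor on every bounded domain in $M$ for every $c\ne0$.

Second, let $(M_0,T)$ be a simple manifold. This means that $M_0$ is compact with strictly convex boundary and that the exponential map at each point is a diffeomorphism onto~$M_0$. Attach a thin collar to obtain a larger simple manifold. Take $p$ in the interior of the collar, and let $v$ be the velocity at $p$ of the outward normal geodesic from $\partial M_0$. Then $M_0\subset U$. Thus, every nonzero multiple of a simple metric is a Ricci tensor on all of~$M_0$, up to and including the boundary.
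\end{example}

Our last example shows that Theorem~\ref{thm_main} needs some hypothesis beyond nondegeneracy, even when $U=\RR^n$.

\begin{proposition}\label{prop_obstruction}
For every $n\ge3$, there exist a tensor field $T$ of Lorentzian signature on $\RR^n$ and a ball on which no Riemannian metric satisfies~\eqref{PRCc} with $c\ne0$.
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_m$ be angular coordinates on the torus $\mathbb T^m$. Choose a function $\vartheta(r)$ on $[-1,2]$ that vanishes on $[-1,0]$ and near~$2$, with $\vartheta(1)=\pi$. On $\mathbb T^m\times[-1,2]$, put
\begin{align*}
T=2\,dr\,(\cos\vartheta\,dx_1+\sin\vartheta\,dx_2)+(\cos\vartheta\,dx_2-\sin\vartheta\,dx_1)^2+\sum_{j=3}^mdx_j^2.
\end{align*}
This tensor field is Lorentzian, and $\mathcal L_{\partial_1}T=0$. Suppose $\Ric(g)=cT$ with $c\ne0$. Let $W$ be the vector field $g$-dual to $T(\partial_1,\cdot)$. The contracted Bianchi identity gives
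\begin{align*}
\divg_gW=\tfrac12\partial_1(\tr_gT)+\tfrac12\langle T,\mathcal L_{\partial_1}g\rangle_g=\tfrac12\tr_g\mathcal L_{\partial_1}T=0.
\end{align*}
However, $W=\nabla r$ where $r=0$, and $W=-\nabla r$ where $r=1$. So $W$ points strictly inward along the entire boundary of $\mathbb T^m\times[0,1]$. This contradicts the divergence theorem.

It remains to transplant $T$ to~$\RR^n$. By repeated revolution, embed $\mathbb T^m\times[-2,3]$ in $\RR^n$ so that $\partial_1$ generates the rotations in a coordinate plane. On the tori $r=-1$ and $r=2$, the field $\partial_1-\partial_r$ is timelike. It is homotopic through nowhere vanishing fields to $\partial_1$, and hence to a constant field orthogonal to that plane. The space of Lorentzian forms on $\RR^n$ is homotopy equivalent to $\RR P^{n-1}$ through the choice of a timelike line. Consequently, on each of the two tori, $T$ is homotopic through Lorentzian forms to the Minkowski form. Use these homotopies to extend $T$ smoothly over the two collars, and then extend it by the Minkowski form. Any ball containing the embedded region has the required property.
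\end{proof}

This obstruction relies on null directions. We do not know whether every \emph{definite} tensor field on a compact connected manifold with non-empty boundary is a Ricci tensor.

\end{document}
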